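\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\Q}{\dot{\mathcal Q}}
\newcommand{\MA}{\textsc{MA}}
\newcommand{\CH}{\textsc{CH}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A projective wellorder with large continuum]{Martin's Axiom and a projective wellorder with large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer, Friedman and Zdomskyy showed that a lightface $\Delta^1_3$ wellorder of the reals is consistent with $2^{\aleph_0}=\aleph_3$, even together with Martin's Axiom, and asked whether the continuum can be larger. We show that it can take any regular value. For every regular $\kappa\geq\omega_2$ of $L$ we build a cofinality--preserving extension of $L$ in which Martin's Axiom holds, $2^{\aleph_0}=\kappa$, the reals have a lightface $\Delta^1_3$ wellorder, and $\Sigma^1_n$--uniformization holds for all $n\geq 2$. The reals are coded by clubs of $\omega_1$, added along a finite support iteration with symmetric systems of countable structures as side conditions.
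\end{abstract}

\maketitle

\section{Introduction}

The known methods for forcing a projective wellorder of the reals together with Martin's Axiom ($\MA$) stop at $2^{\aleph_0}=\aleph_3$. In this paper we remove that bound, and we do so with a wellorder of the least possible complexity.\footnote{By a theorem of Mansfield (see \cite{JECH}), a $\Sigma^1_2$ wellorder of the reals, with or without a real parameter, implies $\CH$.}

Harrington \cite{HARRINGTON} proved that a wellorder which is $\Delta^1_3$ in a real parameter is consistent with an arbitrarily large continuum and, by another construction, with $\MA+\lnot\CH$. Friedman \cite{FRIEDMAN} removed the parameter from the second result, with $2^{\aleph_0}=\aleph_2$, and Caicedo and Friedman \cite{CF} derived a lightface $\Delta^1_3$ wellorder from $\textsc{BPFA}+\omega_1=\omega_1^L$. Fischer, Friedman and Zdomskyy reached $2^{\aleph_0}=\aleph_3$, first without $\MA$ \cite{FFZ1} and then, answering a question of Harrington, with $\MA$ \cite{FFZ2}. Their constructions store information in stationary subsets of $\omega_2$ taken from $L$, and there are only $\aleph_3$ of those. The consistency of a lightface $\Delta^1_3$ wellorder with $2^{\aleph_0}\geq\aleph_4$ is left open in \cite{FFZ1}. In a related line of work, Hoffelner has combined forcing axioms with $\Sigma^1_n$--uniformization for all $n\geq 2$ (see \cite{HOFFELNER}). We know of no earlier model of $\MA+2^{\aleph_0}>\aleph_3$ with either this uniformization property or a projective wellorder of the reals, even one using parameters.

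Our approach is based on the iterations of Asper\'o and Mota \cite{AM1}, \cite{AM2}, \cite{AM3}. These have finite supports, and their conditions carry a finite symmetric system of countable structures, each structure having a marker which says for how long it is to be generic. Such an iteration can add clubs of $\omega_1$ at arbitrarily many stages and still preserve all cardinals. We use the clubs to code reals. The idea of coding a wellorder by the guessing properties of ladder systems is due to Abraham and Shelah \cite{AS2}, who had $2^{\aleph_0}=\aleph_2$, and the preservation of forms of club guessing along iterations with symmetric systems appears in \cite{AM4}.

What we add is a coding for which a single ladder system suffices, however many reals are to be coded. Each ladder is split into infinitely many blocks. A club codes a real if, at each of its limit ordinals $\delta$, the real can be read off \emph{some} block of the ladder on $\delta$. Stage $\beta$ of the iteration writes in the block with index $x_\beta(\delta)$, where the functions $x_\beta:\omega_1\to\omega$ are eventually different. This keeps the stages from interfering with each other. Since the definition of the code does not mention the $x_\beta$, these functions can be generic and as numerous as we wish.

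\begin{definition}
Let $\Lambda$ be the set of nonzero countable limit ordinals. A \emph{ladder system} is a sequence $\vec\eta=\la\eta^\delta:\delta\in\Lambda\ra$, where each $\eta^\delta:\omega\to\delta$ is strictly increasing and cofinal. It is \emph{club guessing} if for every club $E\subseteq\omega_1$ there is $\delta\in\Lambda$ with $\ran(\eta^\delta)\subseteq E$.
\end{definition}

We prove the following two theorems.

\begin{theorem}\label{main}
$(V=L)$ Let $\kappa\geq\omega_2$ be regular. Some proper poset with the $\aleph_2$--chain condition forces all of the following.
\begin{itemize}
\item[(1)] $\MA$ holds and $2^{\aleph_0}=\kappa$.
\item[(2)] The reals have a lightface $\Delta^1_3$ wellorder.
\item[(3)] For every $n\geq 2$, every $\Sigma^1_n$ binary relation on the reals is uniformized by a $\Sigma^1_n$ function.
\end{itemize}
\end{theorem}

\begin{theorem}\label{general}
$(\CH)$ Let $\kappa\geq\omega_2$ be regular with $2^{<\kappa}=\kappa$, and let $\vec\eta$ be a club guessing ladder system. Some proper poset with the $\aleph_2$--chain condition forces both of the following.
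\begin{itemize}
\item[(1)] $\MA$ holds and $2^{\aleph_0}=\kappa$.
\item[(2)] The reals have a wellorder which is $\Sigma_1$--definable over $H(\omega_2)$ from $\vec\eta$.
\end{itemize}
\end{theorem}

Since $\MA$ implies that $2^{\aleph_0}$ is regular, the restriction to regular $\kappa$ is necessary. Theorem \ref{general} needs no anti--large cardinal assumption: $\diamondsuit$ provides both $\CH$ and a club guessing ladder system.

Section \ref{construction} introduces symmetric systems and the forcing that codes one real, and then defines the iteration. In Section \ref{analysis} we prove the chain condition and properness (Lemmas \ref{cc} and \ref{proper}) and show that no real is coded by accident (Lemma \ref{noaccident}), which leads to Theorem \ref{general}. Section \ref{inL} derives Theorem \ref{main}. The arguments for the chain condition and for properness follow the pattern of \cite{AM2} and \cite{AM3}, but we give them in full and quote no result about those iterations.

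Undefined notation is as in \cite{JECH}. Reals are elements of $2^\omega$, forcing notions are preorders, and $q\leq p$ means that $q$ is stronger than $p$. The letter $\chi$ denotes a sufficiently large regular cardinal. For a countable elementary substructure $N$ of some $H(\theta)$, $\theta\geq\omega_2$, we write $\delta_N=N\cap\omega_1$ and call this ordinal the \emph{height} of $N$.

\section{Proving Theorem \ref{general}: The forcing}\label{construction}

In this section and the next we assume $\CH$ and fix $\kappa$ and $\vec\eta$ as in Theorem \ref{general}.

\subsection{Preparing the ground model}

Club guessing will be used in the following form.

\begin{fact}\label{tower}
For every $a\in H(\chi)$ there are $\delta\in\Lambda$ and countable elementary substructures $M_0\in M_1\in\cdots$ of $H(\chi)$ such that $a\in M_0$ and $\delta_{M_m}=\eta^\delta(m)$ for all $m$.
\end{fact}

\begin{proof}
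Take a continuous $\in$--chain $\la N_\xi:\xi<\omega_1\ra$ of countable elementary substructures containing $a$, and apply club guessing to $\{\xi:\delta_{N_\xi}=\xi\}$.
\end{proof}

The next lemma uses a variant of the standard forcing for adding a Kurepa tree.

\begin{lemma}\label{prep}
There is a $\sigma$--closed poset with the $\aleph_2$--chain condition which adds functions $x_\beta:\omega_1\to\omega$, for $\beta<\kappa$, any two of which agree at only countably many places. It preserves $\CH$, $2^{<\kappa}=\kappa$, and the fact that $\vec\eta$ is club guessing.
\end{lemma}

\begin{proof}
A condition is a triple $(a,\nu,g)$, where $a\subseteq\kappa$ is countable, $\nu<\omega_1$ and $g:a\times\nu\to\omega$. Let $(a',\nu',g')\leq(a,\nu,g)$ if $a\subseteq a'$, $\nu\leq\nu'$, $g\subseteq g'$, and $g'(\cdot,\xi)$ is injective on $a$ for all $\xi\in[\nu,\nu')$. This poset is $\sigma$--closed and has size $\kappa$. Two conditions with the same $\nu$ whose functions agree on their common domain are compatible, so $\CH$ and the $\Delta$--system lemma give the $\aleph_2$--chain condition. The cardinal arithmetic follows. If $g$ is the union of the functions in the generic filter, then the $x_\beta=g(\beta,\cdot)$ are as required, by density.

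Let $\dot C$ be a name for a club and let $p$ be a condition. Apply Fact \ref{tower} with $p$, $\dot C$ and the poset in $M_0$. Choose $p\geq p_0\geq p_1\geq\cdots$ so that $p_m\in M_{m+1}$ belongs to every dense open set in $M_m$. Then $p_m$ forces $\delta_{M_m}\in\dot C$, and a lower bound of the $p_m$ forces $\ran(\eta^\delta)\subseteq\dot C$.
\end{proof}

Properness and the $\aleph_2$--chain condition are preserved by two--step iterations. We may therefore assume from now on that the ground model $V$ contains a sequence $\vec x=\la x_\beta:\beta<\kappa\ra$ as in Lemma \ref{prep}.

\subsection{Symmetric systems}

The following notion is taken from \cite{AM1} and \cite{AM2}, and goes back to Todor\v{c}evi\'c \cite{TODORCEVIC}.

\begin{definition}
A \emph{symmetric system} is a finite set $\NN$ of countable elementary substructures of $(H(\kappa),\in)$ with the following properties.
\begin{itemize}
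\item[$(\alpha)$] Any $N,N'\in\NN$ of the same height are isomorphic, and the unique isomorphism $\Psi_{N,N'}:N\to N'$ fixes $N\cap N'$ pointwise.
\item[$(\beta)$] If $N,K\in\NN$ and $\delta_N<\delta_K$, then $N\in K'$ for some $K'\in\NN$ of height $\delta_K$.
\item[$(\gamma)$] If $N,K,K'\in\NN$, $N\in K$ and $\delta_K=\delta_{K'}$, then $\Psi_{K,K'}(N)\in\NN$.
\end{itemize}
\end{definition}

The next two facts are standard. Note that if $N\in K$ is countable, then $N\subseteq K$ and $\Psi_{K,K'}(N)$ is the pointwise image of $N$.

\begin{fact}\label{cover}
Let $\NN$ be a symmetric system.
\begin{itemize}
\item[(1)] If $N,M\in\NN$ and $\delta_N<\delta_M$, then $N\cap M\subseteq N'$ for some $N'\in\NN\cap M$ of height $\delta_N$.
\item[(2)] If $M\in\NN$, then $\NN\cap M$ is a symmetric system.
\item[(3)] If $K\preccurlyeq H(\kappa)$ is countable and $\NN\in K$, then $\NN\cup\{K\}$ is a symmetric system.
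\end{itemize}
\end{fact}

\begin{proof}
For (1), take $M'\in\NN$ of height $\delta_M$ with $N\in M'$, and let $N'=\Psi_{M',M}(N)$. In (2), clauses $(\alpha)$ and $(\gamma)$ are clear, and $(\beta)$ follows from $(\beta)$ for $\NN$ together with (1). Part (3) is immediate.
\end{proof}

\begin{fact}\label{amalg}
Let $\NN$ be a symmetric system, let $M\in\NN$, and let $\KK\in M$ be a symmetric system including $\NN\cap M$. Then
$$\mathcal W=\NN\cup\{\Psi_{M,M'}(K):K\in\KK,\ M'\in\NN,\ \delta_{M'}=\delta_M\}$$
is a symmetric system.
\end{fact}

\begin{proof}
Let $\mathcal T$ be the set of members of $\NN$ of height $\delta_M$. By $(\alpha)$, the union $\pi$ of the maps $\Psi_{M',M}$, for $M'\in\mathcal T$, is a function. Call a member of $\mathcal W$ \emph{low} if its height is less than $\delta_M$, and \emph{high} otherwise. The high members are in $\NN$. By $(\beta)$ and $(\gamma)$ for $\NN$, the low members are exactly the $N\in\bigcup\mathcal T$ with $\pi(N)\in\KK$. Each such $N$ is an elementary substructure of a member of $\mathcal T$, and hence of $H(\kappa)$. We need only check the instances of the three clauses in which $N$ is low. Fix $M'\in\mathcal T$ with $N\in M'$.

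For $(\alpha)$, let $N'\in M''\in\mathcal T$ be a member of $\mathcal W$ of height $\delta_N$. Then $\Psi_{M,M''}\circ\Psi_{\pi(N),\pi(N')}\circ\pi$ maps $N$ isomorphically onto $N'$. It fixes each $a\in N\cap N'$, because $\pi(a)\in\pi(N)\cap\pi(N')$.

For $(\beta)$, if $K$ is low, apply $(\beta)$ in $\KK$ to $\pi(N)$ and $\pi(K)$, and move the result by $\Psi_{M,M'}$. If $K$ is high, take $M'$ itself or a member of $\NN$ of height $\delta_K$ containing $M'$.

For $(\gamma)$, if $K$ is low, then $\pi(\Psi_{K,K'}(N))=\Psi_{\pi(K),\pi(K')}(\pi(N))\in\KK$. If $K$ is high, then by Fact \ref{cover} (1) we may assume that $M'=K$ or $M'\in K$. Now $\Psi_{K,K'}$ maps $M'$ onto a member of $\mathcal T$, so $\pi(\Psi_{K,K'}(N))=\pi(N)\in\KK$.
\end{proof}

\subsection{A forcing notion for coding a real}

Fix a recursive partition of $\omega$ into infinite sets $I_{k,n,i}$, for $k,n<\omega$ and $i<2$. For $\delta\in\Lambda$, $k<\omega$ and a real $r$, let
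$$Z(\delta,k,r)=\Big\{\eta^\delta(m):m\in\bigcup_{n<\omega}I_{k,n,r(n)}\Big\}.$$
Thus, if $m\in I_{k,n,i}$, then
\begin{equation}\label{member}
\eta^\delta(m)\in Z(\delta,k',r)\quad\text{if and only if}\quad k'=k\text{ and }r(n)=i.
\end{equation}

\begin{definition}
A club $C\subseteq\omega_1$ \emph{codes} the real $r$ if for every $\delta\in C\cap\Lambda$ there is $k<\omega$ such that $C\cap Z(\delta,k,r)$ is finite.
\end{definition}

Let $\Theta$ be the set of pairs $w=(s_w,O_w)$ such that $s_w$ is a finite subset of $\omega_1$ and $O_w$ is a finite set of intervals $(\mu,\nu]$, with $\mu<\nu<\omega_1$, none of which meets $s_w$. Given $x:\omega_1\to\omega$ and a real $r$, the forcing $\Theta(x,r)$ has underlying set $\Theta$, and $w'\leq w$ if and only if
\begin{itemize}
\item[(i)] $s_w\subseteq s_{w'}$ and $O_w\subseteq O_{w'}$, and
\item[(ii)] $(s_{w'}\setminus s_w)\cap Z(\delta,x(\delta),r)=\emptyset$ for all $\delta\in s_w\cap\Lambda$.
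\end{itemize}
This is a variant of Baumgartner's forcing for adding a club with finite conditions (cf.\ \cite{AS1}), of the kind commonly used against club guessing. Only the order depends on $x$ and $r$.

\begin{lemma}\label{single}
Let $x:\omega_1\to\omega$, let $r$ be a real, and let $w\in\Theta$.
\begin{itemize}
\item[(1)] If $S\subseteq\omega_1$ is finite and lies above $s_w$ and above all intervals in $O_w$, then $(s_w\cup S,O_w)$ extends $w$ in $\Theta(x,r)$.
\item[(2)] If $K\preccurlyeq H(\chi)$ is countable, $\delta_K\in s_w$, and $Y\in K$ is a subset of $\Theta$ containing $w$, then some $\bar w\in Y\cap K$ is compatible with $w$ in $\Theta(x,r)$.
\item[(3)] If $H\subseteq\Theta(x,r)$ is generic, then $C=\bigcup\{s_v:v\in H\}$ is a club of $\omega_1$ coding $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is clear, as $Z(\delta,k,r)\subseteq\delta$.

For (2), let $\delta=\delta_K$. Since $\delta\in s_w$, every interval $(\mu,\nu]\in O_w$ has $\nu<\delta$ or $\mu\geq\delta$. Let $O_0$ be the set of those with $\nu<\delta$, and let $s_0=s_w\cap\delta$. Choose a countable $N\preccurlyeq H(\omega_2)$ in $K$ containing $Y$, $s_0$ and $O_0$. Since $\delta_N<\delta$, the set
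$$B=\delta_N\cap\bigcup\{\ran(\eta^{\delta'}):\delta'\in(s_w\setminus\delta)\cap\Lambda\}$$
is finite. Fix $\gamma<\delta_N$ above $B\cup s_0$. There is $\bar w\in Y$ with $s_{\bar w}\cap\gamma=s_0$ and $O_0\subseteq O_{\bar w}$, as witnessed by $w$, and by elementarity we can take $\bar w\in N$.

Let $w^*=(s_w\cup s_{\bar w},O_w\cup O_{\bar w})$. The part of $w$ below $\delta$ is included in $\bar w$, and $\bar w$ lies below $\delta$, so $w^*\in\Theta$. We have $w^*\leq\bar w$ because the points of $s_w\setminus s_{\bar w}$ lie above $s_{\bar w}$. We have $w^*\leq w$ because the points of $s_{\bar w}\setminus s_w$ lie in $[\gamma,\delta_N)$, hence above $s_0$ and outside $B$.

For (3), note that the forcing is proper by (1) and (2), and that $C$ is unbounded by (1). If $\gamma\in\Lambda$, any condition $v$ with $\gamma\notin s_v$ can be extended by adding an interval $(\mu,\gamma]$, and the extension forces that $\gamma$ is not a limit point of $C$. So $C$ is closed. Finally, if $v\in H$ and $\delta\in s_v\cap\Lambda$, then $C\cap Z(\delta,x(\delta),r)\subseteq s_v$ by (ii).
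\end{proof}

\subsection{The definition of $\la\PP_\alpha:\alpha\leq\kappa\ra$}

Fix $\Phi:\kappa\to H(\kappa)$ taking each value at unboundedly many even ordinals and at unboundedly many odd ordinals. We define by recursion posets $\PP_\alpha\subseteq H(\kappa)$ and $\PP_\alpha$--names $\Q_\alpha$ for forcing notions. The underlying set of $\Q_\alpha$ will always be a set in $V$.

Suppose $\PP_\beta$ has been defined and $\beta$ is even. If $\Phi(\beta)=(\lambda,\dot R)$, where $0<\lambda<\kappa$ and $\dot R$ is a $\PP_\beta$--name, then $\Q_\beta$ has underlying set $\lambda$. It is ordered by $\dot R$ if $\dot R$ turns out to be a c.c.c.\ preorder on $\lambda$ in which $0$ is a weakest condition, and by $\lambda\times\lambda$ otherwise. If $\Phi(\beta)$ is not of this form, then $\Q_\beta$ is the trivial forcing $\{0\}$.

If $\beta$ is odd, we choose a $\PP_\beta$--name $\dot r_\beta$ for a real and let $\Q_\beta$ be a name for $\Theta(x_\beta,\dot r_\beta)$. The choice of $\dot r_\beta$ will be specified in Subsection \ref{choice}. Everything before that point holds for any choice.

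For $\alpha<\kappa$, a condition in $\PP_\alpha$ is a pair $q=(F_q,\Delta_q)$ satisfying the following.
\begin{itemize}
\item[$(C1)$] $\Delta_q$ is a function from a symmetric system $\NN_q$ into $\alpha+1$. We call $\Delta_q(N)$ the \emph{marker} of $N$, and say that $N$ is \emph{active at $\beta$} in $q$ if $\beta\in N$ and $\beta<\Delta_q(N)$.
\item[$(C2)$] $F_q$ is a finite function with $\dom(F_q)\subseteq\alpha$, and each $F_q(\beta)$ belongs to the underlying set of $\Q_\beta$.
\item[$(C3)$] If $\beta\in\dom(F_q)$ is odd and $N$ is active at $\beta$ in $q$, then $\delta_N\in s_{F_q(\beta)}$.
\end{itemize}
No symmetry is required of the markers. For $\beta<\kappa$, the \emph{restriction} $q|_\beta\in\PP_\beta$ is obtained by restricting $F_q$ to $\beta$ and replacing every marker $\gamma$ by $\min\{\gamma,\beta\}$. We let $q\leq p$ if and only if the following hold.
\begin{itemize}
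\item[$(D1)$] $\NN_p\subseteq\NN_q$, and $\Delta_p(N)\leq\Delta_q(N)$ for all $N\in\NN_p$.
\item[$(D2)$] $\dom(F_p)\subseteq\dom(F_q)$, and for every $\beta\in\dom(F_p)$, $q|_\beta$ forces in $\PP_\beta$ that $F_q(\beta)$ extends $F_p(\beta)$ in $\Q_\beta$.
\end{itemize}
These clauses do not depend on $\alpha$. We have $q\leq q|_\beta$, and $q\leq p$ implies $q|_\beta\leq p|_\beta$. Transitivity of $\leq$ follows by induction. Finally, let $\PP_\kappa=\bigcup_{\alpha<\kappa}\PP_\alpha$, with the same order.

\section{Proving Theorem \ref{general}: The analysis of the forcing}\label{analysis}

\subsection{Preservation of cardinals}

All amalgamations of conditions will go through the following lemma.

\begin{lemma}\label{glue}
Let $\sigma\leq\alpha<\kappa$, let $q,q'\in\PP_\alpha$, and let $t\in\PP_\sigma$ extend $q|_\sigma$ and $q'|_\sigma$. Suppose $H$ is a function on $(\dom(F_q)\cup\dom(F_{q'}))\setminus\sigma$ such that, for each $\beta$ in its domain,
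\begin{itemize}
\item[(a)] $H(\beta)$ is in the underlying set of $\Q_\beta$, and $t$ forces in $\PP_\beta$ that $H(\beta)$ extends each of $F_q(\beta)$, $F_{q'}(\beta)$ that is defined;
\item[(b)] if $\beta$ is odd and $N$ is active at $\beta$ in $q$ or in $q'$, then $\delta_N\in s_{H(\beta)}$.
\end{itemize}
Then $t$, $q$ and $q'$ have a common extension $u\in\PP_\alpha$ with $F_u=F_t\cup H$.
\end{lemma}

\begin{proof}
We have $\NN_q\cup\NN_{q'}\subseteq\NN_t$. Let $\NN_u=\NN_t$, and let $\Delta_u(N)$ be the largest marker given to $N$ by $t$, $q$ or $q'$. Then $u|_\sigma=t$, which takes care of $(C3)$ and $(D2)$ below $\sigma$. Let $\beta\geq\sigma$. No structure is active at $\beta$ in $t$, so $(C3)$ at $\beta$ follows from (b). Also $u|_\beta\leq t$, so $(D2)$ at $\beta$ follows from (a).
\end{proof}

\begin{corollary}\label{complete}
Let $\beta<\alpha\leq\kappa$.
\begin{itemize}
\item[(1)] If $q\in\PP_\alpha$, then every extension of $q|_\beta$ in $\PP_\beta$ is compatible with $q$. Hence $\PP_\beta$ is a complete suborder of $\PP_\alpha$.
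\item[(2)] If $G\subseteq\PP_\alpha$ is generic and $G_\beta=G\cap\PP_\beta$, then the set $\{F_q(\beta):q\in G,\ \beta\in\dom(F_q)\}$ generates a $V[G_\beta]$--generic filter on $\Q_\beta$.
\end{itemize}
\end{corollary}

\begin{proof}
For the first assertion of (1), apply Lemma \ref{glue} with $q'=q$ and with $H$ a restriction of $F_q$. The second assertion follows, since restriction to $\beta$ preserves the order.

The set in (2) is directed by $(D2)$. If $\beta\notin\dom(F_q)$, we can extend $q$ by giving it the value $0$ at $\beta$ if $\beta$ is even, and the value $(\{\delta_N:N\text{ is active at }\beta\text{ in }q\},\emptyset)$ if $\beta$ is odd. Suppose $\beta\in\dom(F_q)$ and $\dot D$ is a $\PP_\beta$--name for a dense subset of $\Q_\beta$. Find $w$ and $t\leq q|_\beta$ in $\PP_\beta$ forcing that $w\in\dot D$ extends $F_q(\beta)$. Lemma \ref{glue} yields a common extension $u$ of $t$ and $q$ with $F_u(\beta)=w$.
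\end{proof}

\begin{lemma}\label{cc}
For every $\alpha\leq\kappa$, $\PP_\alpha$ has the $\aleph_2$--chain condition.
\end{lemma}

\begin{proof}
We argue by induction on $\alpha$. Let $q_i=(F_i,\Delta_i)\in\PP_\alpha$ and $\NN_i=\NN_{q_i}$, for $i<\omega_2$.

Suppose $\alpha=0$. Choose countable $M_i\preccurlyeq H(\kappa)$ with $\NN_i\in M_i$. By $\CH$ and the $\Delta$--system lemma, there are $i\neq j$ and an isomorphism from $M_i$ onto $M_j$ which fixes $M_i\cap M_j$ pointwise and sends $\NN_i$ to $\NN_j$. Fact \ref{amalg}, applied to $\{M_i,M_j\}$, $M_i$ and $\NN_i$, gives a symmetric system including $\NN_i\cup\NN_j$. So $q_i$ and $q_j$ are compatible.

Suppose $\alpha>0$. By $\CH$ we may assume that the countable sets $S_i=\dom(F_i)\cup(\kappa\cap\bigcup\NN_i)$ form a $\Delta$--system with root $R$, and that $\dom(F_i)\cap R$ is the same finite set $a$ for all $i$. Let $\sigma$ be the least ordinal including $a$.

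If $\sigma<\alpha$, take $i\neq j$ such that $q_i|_\sigma$ and $q_j|_\sigma$ have a common extension $t\in\PP_\sigma$. An ordinal in $\dom(F_i)\setminus\sigma$ is not in $S_j$, so it is not in $\dom(F_j)$ and no structure is active at it in $q_j$. The same holds with $i$ and $j$ interchanged. So Lemma \ref{glue} applies, with $H$ the part of $F_i\cup F_j$ from $\sigma$ on.

If $\sigma=\alpha$, then $\alpha=\beta+1$ with $\beta\in a$. If $\beta$ is odd, we may assume that all $F_i(\beta)$ are equal. Since $\PP_\beta$ has the $\aleph_2$--chain condition, there is a generic $G\subseteq\PP_\beta$ containing $q_i|_\beta$ for unboundedly many $i<\omega_2$, and this set of indices is uncountable in $V[G]$. For two of them, $i$ and $j$, the conditions $F_i(\beta)$ and $F_j(\beta)$ have a common extension $w$ in $\Q_\beta$. This is trivial for odd $\beta$ and follows from the c.c.c.\ for even $\beta$. Take $t\in G$ forcing this and extending $q_i|_\beta$ and $q_j|_\beta$, and apply Lemma \ref{glue} with $H(\beta)=w$.
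\end{proof}

Call a countable $M^*\preccurlyeq H(\chi)$ \emph{suitable} if it contains $\kappa$, $\vec\eta$, $\vec x$ and $\la\PP_\alpha,\Q_\alpha:\alpha<\kappa\ra$.

\begin{lemma}\label{proper}
Let $M^*$ be suitable, let $M=M^*\cap H(\kappa)$, and let $\alpha<\kappa$.
\begin{itemize}
\item[(1)] Every $p\in M\cap\PP_\alpha$ has an extension $q\in\PP_\alpha$ with $\Delta_q(M)=\alpha$.
\item[(2)] If $\alpha\in M$, $q\in\PP_\alpha$ and $\Delta_q(M)=\alpha$, then $q$ is $(M^*,\PP_\alpha)$--generic.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), add $M$ to $\NN_p$ with marker $\alpha$, and add $\delta_M$ to $s_{F_p(\beta)}$ for every odd $\beta\in\dom(F_p)$. This works by Fact \ref{cover} (3) and Lemma \ref{single} (1).

We prove (2) by induction on $\alpha\in M$. The hypothesis on $q$ passes to its extensions in $\PP_\alpha$. So it suffices to show that if $D\in M^*$ is a subset of $\PP_\alpha$ containing $q$, then some $\bar q\in D\cap M$ is compatible with $q$. Note that $D\cap M^*=D\cap M$.

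Suppose $\alpha=0$. By elementarity there is $\bar q\in D\cap M$ with $\NN_q\cap M\subseteq\NN_{\bar q}$, and Fact \ref{amalg} shows that $\bar q$ is compatible with $q$.

In the remaining cases we will choose $\sigma\in M\cap\alpha$ and a generic $G\subseteq\PP_\sigma$ containing $q|_\sigma$. By the induction hypothesis, $M^*[G]$ is an elementary substructure of $H(\chi)[G]$ and $M^*[G]\cap V=M^*$. Hence every property of $q$ expressible in $H(\chi)[G]$ with parameters from $M^*[G]$ is shared by some $\bar q\in D\cap M$. We will always take $\bar q$ with $\bar q|_\sigma\in G$, and then apply Lemma \ref{glue} to some $t\in G$ extending $q|_\sigma$ and $\bar q|_\sigma$. What remains in each case is to choose $\sigma$, $\bar q$ and $H$.

\emph{Case 1: $\alpha$ is a successor.} Let $\alpha=\sigma+1$. If $\sigma\notin\dom(F_q)$, take $\bar q$ with $\sigma\notin\dom(F_{\bar q})$ and let $H=\emptyset$. Otherwise consider
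$$Y=\{F_u(\sigma):u\in D,\ u|_\sigma\in G,\ \sigma\in\dom(F_u)\}.$$
Then $F_q(\sigma)\in Y\in M^*[G]$. We claim that some $\bar w\in Y\cap M^*[G]$ is compatible with $F_q(\sigma)$ in $\Q_\sigma$. If $\sigma$ is even, take in $M^*[G]$ a maximal pairwise incompatible subset of $Y$. It is countable, hence included in $M^*[G]$, and one of its members is compatible with $F_q(\sigma)$. If $\sigma$ is odd, then $M$ is active at $\sigma$ in $q$, so $M^*[G]\cap\omega_1=\delta_M\in s_{F_q(\sigma)}$, and we can apply Lemma \ref{single} (2) in $V[G]$.

Let $\bar q\in D\cap M$ witness $\bar w\in Y$. Let $H(\sigma)$ be a common extension of $\bar w$ and $F_q(\sigma)$, and choose $t\in G$ strong enough to force this. Clause (b) of Lemma \ref{glue} follows from $(C3)$ for $q$ and $\bar q$.

\emph{Case 2: $\cf(\alpha)=\omega$.} Here $M\cap\alpha$ is cofinal in $\alpha$, so we can choose $\sigma$ with $\dom(F_q)\subseteq\sigma$. Take $\bar q$ with $\dom(F_{\bar q})\subseteq\sigma$, and let $H=\emptyset$.

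\emph{Case 3: $\cf(\alpha)>\omega$.} Choose $\sigma\in M\cap\alpha$ above $\dom(F_q)\cap M$ and above $\sup(N\cap\alpha)$ for all $N\in\NN_q\cap M$. These suprema belong to $M\cap\alpha$, so this is possible. By Fact \ref{cover} (1),
\begin{equation}\label{small}
N\cap M\cap\alpha\subseteq\sigma\quad\text{for all }N\in\NN_q\text{ with }\delta_N<\delta_M.
\end{equation}
Take any $\bar q\in D\cap M$ with $\bar q|_\sigma\in G$.

If $\beta\in\dom(F_q)\setminus\sigma$, then $\beta\notin M$. So $\beta\notin\dom(F_{\bar q})$, and no structure is active at $\beta$ in $\bar q$. We let $H(\beta)=F_q(\beta)$.

If $\beta\in\dom(F_{\bar q})\setminus\sigma$ is even, we let $H(\beta)=F_{\bar q}(\beta)$. If it is odd, we obtain $H(\beta)$ by adding to $s_{F_{\bar q}(\beta)}$ the heights of all structures active at $\beta$ in $q$. Since $\beta\in M$, these heights are at least $\delta_M$ by (\ref{small}), whereas $F_{\bar q}(\beta)$ lies below $\delta_M$. By Lemma \ref{single} (1), every condition forces that $H(\beta)$ extends $F_{\bar q}(\beta)$. So Lemma \ref{glue} applies.
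\end{proof}

\begin{corollary}
$\PP_\kappa$ is proper, and it preserves all cofinalities.
\end{corollary}

\begin{proof}
Let $M^*$ and $M$ be as above, and let $p\in M\cap\PP_\kappa$. Apply Lemma \ref{proper} (1) with $\alpha=\sup(M\cap\kappa)$ to obtain $q\leq p$. For each $\beta\in M\cap\kappa$, $q|_\beta$ is $(M^*,\PP_\beta)$--generic. By Lemma \ref{cc}, each maximal antichain of $\PP_\kappa$ in $M^*$ is included in some such $\PP_\beta$. Hence $q$ is $(M^*,\PP_\kappa)$--generic. The second assertion follows from properness and Lemma \ref{cc}.
\end{proof}

From now on $G$ denotes a generic filter on $\PP_\kappa$, and $G_\alpha=G\cap\PP_\alpha$. By Lemma \ref{cc} and the regularity of $\kappa$, every bounded subset of $\kappa$ in $V[G]$ has a $\PP_\alpha$--name in $H(\kappa)$, for some $\alpha<\kappa$. Such a name is also a $\PP_\beta$--name, with the same value, for all $\beta\geq\alpha$.

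\begin{lemma}\label{ma}
In $V[G]$, $\MA$ holds and $2^{\aleph_0}=\kappa$.
\end{lemma}

\begin{proof}
Since $|H(\kappa)^V|=\kappa$, we have $2^{\aleph_0}\leq\kappa$. It remains to find a filter meeting fewer than $\kappa$ given dense subsets of a c.c.c.\ poset $Q$ of size less than $\kappa$. We may assume that $Q$ is a poset on an ordinal $\lambda$, with $0$ as weakest condition. Choose $\alpha<\kappa$ such that the dense sets are in $V[G_\alpha]$ and the order of $Q$ has a $\PP_\alpha$--name $\dot R\in H(\kappa)$. Let $\beta>\alpha$ be even with $\Phi(\beta)=(\lambda,\dot R)$. As $\omega_1$ is preserved, $Q$ is c.c.c.\ in $V[G_\beta]$. So $\Q_\beta$ is interpreted as $Q$, and Corollary \ref{complete} (2) provides the filter.
\end{proof}

\subsection{The reals that are coded}\label{choice}

The next lemma is the heart of the proof. It shows that neither the c.c.c.\ stages nor the combined effect of the coding stages can produce an unintended code.

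\begin{lemma}\label{noaccident}
Let $\alpha<\kappa$, and let $\dot C$ and $\dot r$ be $\PP_\alpha$--names for a club of $\omega_1$ and for a real. Suppose $p\in\PP_\alpha$ forces $\dot r\neq\dot r_\beta$ for every odd $\beta<\alpha$. Then $p$ forces that $\dot C$ does not code $\dot r$.
\end{lemma}

\begin{proof}
The hypothesis passes to extensions of $p$, so it suffices to find one extension forcing the conclusion. By Fact \ref{tower} there are $\delta\in\Lambda$ and suitable $M^*_0\in M^*_1\in\cdots$ containing $\alpha$, $p$ and $\dot C$, with $M^*_m$ of height $\eta^\delta(m)$. Let $M^*=\bigcup_m M^*_m$, $M=M^*\cap H(\kappa)$ and $M_m=M^*_m\cap H(\kappa)$. Then $M^*$ is suitable, $\delta_M=\delta$, and $M_m\in M$ for all $m$.

By Lemma \ref{proper} there is $q_0\leq p$ in $\PP_\alpha$ with $\Delta_{q_0}(M)=\alpha$, and $q_0$ forces $\delta\in\dot C$. We show that $q_0$ forces $\dot C\cap Z(\delta,k,\dot r)$ to be infinite for every $k$. So fix $k,m_0<\omega$ and $q\leq q_0$ in $\PP_\alpha$. We need $m\geq m_0$ and $q'\leq q$ forcing $\eta^\delta(m)\in\dot C\cap Z(\delta,k,\dot r)$.

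For distinct $\beta,\beta'\in M\cap\kappa$, the set on which $x_\beta$ and $x_{\beta'}$ agree is a countable member of $M^*$, so it is included in $\delta$. Hence there is at most one $\beta\in M\cap\kappa$ with $x_\beta(\delta)=k$. After extending $q$, we can therefore fix $n<\omega$ and $i<2$ such that $q$ forces $\dot r(n)=i$ and
\begin{equation}\label{differ}
q|_\beta\Vdash\dot r_\beta(n)\neq i\quad\text{for every odd }\beta\in M\cap\alpha\text{ with }x_\beta(\delta)=k.
\end{equation}
Indeed, if there is such a $\beta$, we let $q$ decide a place $n$ where $\dot r$ and $\dot r_\beta$ differ, and their values there. Then $q|_\beta$ already decides $\dot r_\beta(n)$, by Corollary \ref{complete} (1).

Let $X$ be the finite set of odd ordinals in $\dom(F_q)\cap M$, and write $F_q(\beta)=(s_\beta,O_\beta)$ for $\beta\in X$. By $(C3)$, $\delta\in s_\beta$ for all $\beta\in X$. Choose $m\in I_{k,n,i}$, $m\geq m_0$, so large that, letting $\gamma=\eta^\delta(m)$,
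\begin{itemize}
\item[(a)] $\NN_q\cap M$ and $X$ belong to $M_m$;
\item[(b)] for each $\beta\in X$, $\gamma$ lies above $s_\beta\cap\delta$ and above all intervals in $O_\beta$ that are included in $\delta$;
\item[(c)] $\gamma\notin\ran(\eta^{\delta'})$ whenever $\beta\in X$, $\delta'\in s_\beta\cap\Lambda$ and $\delta'>\delta$.
\end{itemize}
Clause (c) can be met because each such ladder has only finitely many points below $\delta$.

We now define $q'$. By (a) and Fact \ref{cover}, $\KK=(\NN_q\cap M)\cup\{M_m\}$ is a symmetric system in $M$, and $M_m\notin\NN_q$. Let $\NN_{q'}$ be the system given by Fact \ref{amalg} for $\NN_q$, $M$ and $\KK$. The members of $\NN_q$ keep their markers, $M_m$ receives the marker $\alpha$, and all other new structures receive the marker $0$. Let $F_{q'}(\beta)=(s_\beta\cup\{\gamma\},O_\beta)$ for $\beta\in X$, and let $F_{q'}$ agree with $F_q$ elsewhere. By (b), and since $\delta\in s_\beta$, no interval in $O_\beta$ contains $\gamma$. Also $(C3)$ holds, because the only new structure which is active anywhere is $M_m\subseteq M$, and its height is $\gamma$. So $q'\in\PP_\alpha$.

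We check by induction on $\beta\leq\alpha$ that $q'|_\beta\leq q|_\beta$. The only thing to verify is that, for $\beta\in X$ and $\delta'\in s_\beta\cap\Lambda$, $q'|_\beta$ forces
$$\gamma\notin Z(\delta',x_\beta(\delta'),\dot r_\beta).$$
This follows from (b) if $\delta'<\delta$ and from (c) if $\delta'>\delta$. Let $\delta'=\delta$. If $x_\beta(\delta)\neq k$, it follows from (\ref{member}). If $x_\beta(\delta)=k$, it follows from (\ref{member}) and (\ref{differ}), since $q'|_\beta\leq q|_\beta$.

Thus $q'\leq q$. By Lemma \ref{proper} (2), $q'$ is $(M^*_m,\PP_\alpha)$--generic, so it forces $\gamma=\delta_{M_m}\in\dot C$. Since it forces $\dot r(n)=i$, it also forces $\gamma\in Z(\delta,k,\dot r)$.
\end{proof}

We can now specify the names $\dot r_\beta$. Fix a recursive injection $(e,y,z)\mapsto\la e,y,z\ra$ of $\omega\times2^\omega\times2^\omega$ into $2^\omega$, and a recursive list $\la\varphi_e(y,z):e<\omega\ra$ of the parameter--free $\Sigma^1_3$ formulas in two real variables.

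For $\gamma<\kappa$, let $y_\gamma$ be the value of $\Phi(\gamma)$ under $G_\gamma$ if $\Phi(\gamma)$ is a $\PP_\gamma$--name whose value is a real, and let $y_\gamma$ be constantly $0$ otherwise. Every real of $V[G]$ is some $y_\gamma$. Let $y\lhd z$ if $y$ first occurs in this sequence before $z$ does. By Lemma \ref{ma}, $\lhd$ is a wellorder of the reals of $V[G]$ of type $\kappa$. For each $\beta$, the set $Y_\beta=\{y_\gamma:\gamma<\beta\}$ is an initial segment of $\lhd$, and both $Y_\beta$ and its order are computed in $V[G_\beta]$ from the iteration up to $\beta$.

For odd $\beta$, let $\mathcal A_\beta\in V[G_\beta]$ consist of
\begin{itemize}
\item[$(\circ)$] all $\la0,y,z\ra$ with $y,z\in Y_\beta$ and $y\unlhd z$, and
\item[$(\circ)$] all $\la e+1,y,z\ra$ such that $y\in Y_\beta$, $z\in V[G_\beta]$, and $\varphi_e(y',z)$ holds in $V[G_\beta]$ for every $y'\lhd y$.\footnote{These reals are needed only for conclusion (3) of Theorem \ref{main}.}
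\end{itemize}
Let $\dot r_\beta$ be a $\PP_\beta$--name for the value of $\Phi(\beta)$ if $\Phi(\beta)$ is a $\PP_\beta$--name whose value lies in $\mathcal A_\beta$, and for $\la0,y_0,y_0\ra$ otherwise.

\begin{lemma}\label{exact}
In $V[G]$, the set of reals coded by some club is
$$\mathcal A=\{\la0,y,z\ra:y\unlhd z\}\cup\{\la e+1,y,z\ra:(\forall y'\lhd y)\,\varphi_e(y',z)\}.$$
\end{lemma}

\begin{proof}
By Shoenfield's theorem, $\Sigma^1_3$ statements are upward absolute, so each $\mathcal A_\beta$ is included in $\mathcal A$. Conversely, each $r\in\mathcal A$ belongs to $\mathcal A_\beta$ for all sufficiently large odd $\beta$. This is clear for $r=\la0,y,z\ra$. For $r=\la e+1,y,z\ra$, choose a witness to $\varphi_e(y',z)$ for each of the fewer than $\kappa$ reals $y'\lhd y$. All these witnesses belong to $V[G_\beta]$ for large $\beta$, and $\Pi^1_2$ statements are downward absolute.

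By the choice of $\Phi$, it follows that $\mathcal A$ is exactly the set of values of the names $\dot r_\beta$. Each of these is coded by a club, by Corollary \ref{complete} (2) and Lemma \ref{single} (3). If $r\notin\mathcal A$ and $C\subseteq\omega_1$ is a club, choose $\alpha<\kappa$ with $r,C\in V[G_\alpha]$. By Lemma \ref{noaccident}, $C$ does not code $r$. In both directions we have used that ``$C$ codes $r$'' is absolute between models with the same $\omega_1$.
\end{proof}

The statement that some club codes $\la0,y,z\ra$ is $\Sigma_1$ over $H(\omega_2)$ with parameter $\vec\eta$. Hence Lemmas \ref{ma} and \ref{exact} complete the proof of Theorem \ref{general}.

\section{Proving Theorem \ref{main}: The construction over $L$}\label{inL}

We first fix a definable ladder system in $L$, by the recursion used to prove $\diamondsuit$. Say that a set $E$ of countable ordinals is \emph{unguessed} if there is no $\delta'\in E\cap\Lambda$ with $\ran(\eta^{\delta'})\subseteq E$. Given $\delta\in\Lambda$ and the ladders below $\delta$, let $E_\delta$ be the $<_L$--least unguessed closed cofinal subset of $\delta$.\footnote{Such sets exist: take a cofinal $\omega$--sequence of successor ordinals.} Let $\eta^\delta$ be the $<_L$--least strictly increasing cofinal map from $\omega$ into $E_\delta$.

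\begin{fact}\label{ladder}
In $L$, $\vec\eta$ is club guessing, and the map $\delta\mapsto\eta^\delta$ is $\Sigma_1$--definable over $L_{\omega_1}$ without parameters.
\end{fact}

\begin{proof}
Every $L_\gamma$ satisfying $\textsc{ZF}^-$ in which $\delta$ is countable carries out the recursion correctly up to and including $\delta$. This gives the definability. If $\vec\eta$ is not club guessing, let $E$ be the $<_L$--least unguessed club of $\omega_1$. Take a countable $N\preccurlyeq L_{\omega_2}$ and let $\delta=\delta_N$. By condensation, $E\cap\delta=E_\delta$. Then $\delta\in E$ and $\ran(\eta^\delta)\subseteq E$, a contradiction.
\end{proof}

The following lemma is a routine use of almost disjoint coding. We quote the theorem of Martin and Solovay \cite{MS} that, under $\MA_{\aleph_1}$, if $\la a_\zeta:\zeta<\omega_1\ra$ are pairwise almost disjoint infinite subsets of $\omega$, then every subset of $\omega_1$ has the form $\{\zeta:z\cap a_\zeta\text{ is finite}\}$ for some $z\subseteq\omega$. We also use that a relation on reals is $\Pi^1_2$ if it is $\Pi_1$ over $H(\omega_1)$ without parameters (see \cite[Chapter 25]{JECH}).

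\begin{lemma}\label{sigma13}
Assume $\MA_{\aleph_1}$ and $\omega_1=\omega_1^L$, and let $\vec\eta$ be as above. Then the set of reals coded by some club is lightface $\Sigma^1_3$.
\end{lemma}

\begin{proof}
Let $a_\zeta$ be the set of numerical codes for the finite initial segments of the $\zeta$--th real in $<_L$. These sets are almost disjoint, and $\nu\mapsto\la a_\zeta:\zeta<\nu\ra$ is $\Sigma_1$ over $L_{\omega_1}$. For $z\subseteq\omega$ and $\xi<\omega_1$, let
$$R^z_\xi=\{(i,j)\in\omega\times\omega:z\cap a_{\omega\cdot\xi+2^i3^j}\text{ is finite}\}.$$
By $\MA_{\aleph_1}$, every $\omega_1$--sequence of binary relations on $\omega$ has the form $\la R^z_\xi:\xi<\omega_1\ra$. Let $\psi(r,z)$ say that the following hold for every $\nu<\omega_1$.
\begin{itemize}
\item[(i)] $R^z_\nu$ is a reflexive wellorder of its field.
\item[(ii)] If $c$ is a function on $\nu+1$ and $R^z_\xi$ is isomorphic to the ordinal $c(\xi)$ for all $\xi\leq\nu$, then $c$ is strictly increasing and continuous. Moreover, if $c(\nu)\in\Lambda$, then $\ran(c)\cap Z(c(\nu),k,r)$ is finite for some $k$.
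\end{itemize}
Thus $\psi(r,z)$ holds exactly when the order types of the $R^z_\xi$ enumerate, in increasing order, a club coding $r$. So $r$ is coded by a club if and only if $(\exists z)\,\psi(r,z)$.

It remains to see that $\psi$ is $\Pi_1$ over $H(\omega_1)$. The sequence $\la a_\zeta:\zeta<\omega\cdot(\nu+1)\ra$ and the ladder $\eta^{c(\nu)}$ have $\Sigma_1$ definitions over $H(\omega_1)$, so they can be introduced by universal quantifiers and $\Sigma_1$ antecedents. The function $c$ and the isomorphisms occur only in an antecedent. Well--foundedness in (i) is $\Pi_1$, and all remaining quantifiers are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses of Theorem \ref{general} hold in $L$ for $\kappa$ and the ladder system of Fact \ref{ladder}. We work in the extension built in Sections \ref{construction} and \ref{analysis}. Conclusion (1) is Lemma \ref{ma}. Since $\omega_1=\omega_1^L$, the set $\mathcal A$ of Lemma \ref{exact} is $\Sigma^1_3$ by Lemma \ref{sigma13}. Hence $\unlhd$ is $\Sigma^1_3$, and being a linear order of all the reals it is $\Delta^1_3$. This proves (2).

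For (3) we follow Addison's argument for $L$ \cite{ADDISON}. We claim that for every $n\geq3$ the class $\Sigma^1_n$ is closed under the bounded quantifier $(\forall y'\lhd y)$. For $n=3$, we may collect the other variables into a single real $z$, and then
$$(\forall y'\lhd y)\,\varphi_e(y',z)\iff\la e+1,y,z\ra\in\mathcal A.$$
Assume the claim for $n$, and let $\theta$ be $\Pi^1_n$. As the order type of $\lhd$ is a regular cardinal,
$$(\forall y'\lhd y)(\exists v)\,\theta(y',v,z)\iff(\exists u)(\forall y'\lhd y)(\exists v\lhd u)\,\theta(y',v,z).$$
By the claim for $n$, $(\exists v\lhd u)\,\theta$ is $\Pi^1_n$. Since $\lhd$ is $\Delta^1_3$, the right--hand side is $\Sigma^1_{n+1}$. This proves the claim.

Now let $n\geq3$ and let $R(x,y)$ be the relation $(\exists v)\,\theta(x,y,v)$, with $\theta$ in $\Pi^1_{n-1}$. Write $u_0$ and $u_1$ for the even and odd parts of a real $u$, and let $R^*(x,y)$ say
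$$(\exists u)\,\big[\,u_0=y\wedge\theta(x,u_0,u_1)\wedge(\forall u'\lhd u)\,\lnot\theta(x,u'_0,u'_1)\,\big].$$
Then $R^*$ uniformizes $R$, and it is $\Sigma^1_n$ by the claim. The same argument works with real parameters. The case $n=2$ follows in $\textsc{ZFC}$ from Kond\^o's theorem (see \cite{JECH}).
\end{proof}

\end{document}
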